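\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\J}{\boldsymbol{J}}
\newcommand{\Sb}{\boldsymbol{S}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\jj}{\boldsymbol{j}}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\od}{\overline{\delta}}
\newcommand{\om}{\overline{m}}
\newcommand{\oa}{\overline{a}}

\title{On Punctual and Partial Distance-Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Keywords: Distance-regular graph; Partial distance-regularity;
Distance matrix; Maximum principle; Spectral excess theorem

\noindent 2020 Mathematics Subject Classification: 05E30, 05C50

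\begin{abstract}
\noindent A connected regular graph is $h$-punctually distance-regular if its
distance-$h$ matrix is a polynomial of degree $h$ in its adjacency matrix, and
$m$-partially distance-regular if this holds for all $h\le m$. Dalf\'o, Van Dam,
Fiol, Garriga, and Gorissen proved that, for a graph with $d+1$ distinct
eigenvalues, the values $h=2m-d,\dots,m$ imply all the smaller ones. We give a
short proof that uses two divisions of polynomials and the maximum principle,
and no orthogonal polynomials. It yields a stronger statement: the two values
$h=m-1,m$ always suffice. We then derive their spectral characterizations of
punctual distance-regularity, and the spectral excess theorem.
\end{abstract}

\section{Introduction}

A connected regular graph is distance-regular precisely when each distance
matrix $\A_h$ is a polynomial of degree $h$ in the adjacency matrix \cite{bcn}.
It is natural to ask how many of these conditions have to be checked. Fiol,
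Garriga, and Yebra \cite{fgy} showed that the last one is enough if the graph
has $d+1$ distinct eigenvalues and diameter $d$. This fact underlies the
spectral excess theorem of Fiol and Garriga \cite{fg}; see also \cite{vd,fgg}.

Dalf\'o, Van Dam, Fiol, Garriga, and Gorissen \cite{almost} extended this theory
to almost distance-regular graphs. Their passage from punctual to partial
distance-regularity \cite[Prop.~3.7]{almost} says that, for $m\ge d/2$, the
conditions for $h=2m-d,\dots,m$ imply those for all $h\le m$. No statement in
\cite{almost} is labelled as a theorem, and we regard this one as the main
result. It is also what turns their spectral characterizations of the individual
conditions \cite[Props.~4.1--4.4]{almost} into generalizations of the spectral
excess theorem. We prove all of these statements. The results of \cite{almost}
on walk-regularity are not considered here.

The original proof of \cite[Prop.~3.7]{almost} rests on the predistance
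polynomials, their three-term recurrence, and the fact that they add up to the
Hoffman polynomial. It is a downward induction with three cases, one of which
contains a second, upward induction. The closest later work that we know is by
Dalf\'o, Van Dam, Fiol, and Garriga \cite[Prop.~2.5]{dual}. They quote the same
result and add two variants, proved with the same tools by a single induction
with three cases. One variant starts from the matrices $\A_0+\cdots+\A_h$ for
$h=m-1,m$, and we take from it the idea of working with these sums.

Our proof needs none of these tools. One division of polynomials leads from two
consecutive distance matrices to their sums, and another one leads from each
pair of consecutive sums to the previous sum. As a result, the $d-m+1$ conditions
of \cite{almost} can be replaced by two, and the restriction $m\ge d/2$
disappears. We have not found this stronger form in the literature.

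In Section~\ref{sec:pre} we fix the notation. Section~\ref{sec:main} contains
the main result and its complete proof. The spectral characterizations are
derived in Section~\ref{sec:spec}, and in Section~\ref{sec:max} we specialize to
graphs of diameter $d$.

\section{Preliminaries}\label{sec:pre}

Let $\G$ be a finite, simple, connected, $\delta$-regular graph on $n\ge2$
vertices, with adjacency matrix $\A$, distance function $\partial$, and diameter
$D$. We write $\G_h(u)$ and $N_h(u)$ for the sets of vertices at distance exactly
$h$ and at most $h$ from $u$ (the \emph{sphere} and the \emph{ball}). The
corresponding $(0,1)$-matrices are the \emph{distance matrix} $\A_h$ and the
\emph{ball matrix}
\[
\Sb_h=\A_0+\A_1+\cdots+\A_h .
\]
The all-one vector and matrix are $\jj$ and $\J=\Sb_D$.

\subsection{Polynomials in the adjacency matrix}

Let $\cA_h=\operatorname{span}\{\I,\A,\dots,\A^h\}$, and let $\cA$ be the algebra
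of all polynomials in $\A$. We use two elementary facts. First, regularity gives
\begin{equation}\label{rows}
p(\A)\jj=p(\delta)\jj\qquad\text{for every polynomial } p.
\end{equation}
Second, $(\A^h)_{uv}$ counts walks, so it is zero if $\partial(u,v)>h$ and
positive if $\partial(u,v)=h$. Hence, if $\deg p=h$, then
\begin{equation}\label{support}
p(\A)_{uv}=0\ \text{ if }\partial(u,v)>h,
\qquad
p(\A)_{uv}\ne0\ \text{ if }\partial(u,v)=h.
\end{equation}
In particular, for $h\le D$, a polynomial of degree at most $h$ that represents
$\A_h$ or $\Sb_h$ has degree exactly $h$.

If $\A$ has $d+1$ distinct eigenvalues, then its minimal polynomial has degree
$d+1$. Thus $\cA=\cA_d$, and $D\le d$ by (\ref{support}). Moreover $\J\in\cA_d$
(Hoffman \cite{hof}), because $\frac1n\J$ is the orthogonal projection onto the
eigenspace of $\delta$.

\subsection{Punctual and partial distance-regularity}

Let $h,m\le D$. Following \cite{almost}, we call $\G$ \emph{$h$-punctually
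distance-polynomial} if $\A_h\in\cA$, and \emph{$h$-punctually distance-regular}
if $\A_h\in\cA_h$. It is \emph{$m$-partially distance-regular} if $\A_h\in\cA_h$
for all $h\le m$. For $m=D$ this is the usual distance-regularity.

\section{From punctual to partial distance-regularity}\label{sec:main}

We first show that two consecutive spheres give a ball.

\begin{lema}\label{spheres}
Let $0\le h<D$. If $\A_h\in\cA_h$ and $\A_{h+1}\in\cA_{h+1}$, then
$\Sb_h\in\cA_h$.
\end{lema}

\begin{proof}
Write $\A_h=f(\A)$ and $\A_{h+1}=g(\A)$, with $\deg f=h$ and $\deg g=h+1$. By
(\ref{rows}), every sphere $\G_h(u)$ has $f(\delta)$ vertices, so $f(\delta)>0$.
With $c=g(\delta)/f(\delta)$, we can factor
\[
g-cf=(x-\delta)s,\qquad \deg s=h .
\]
Choose $\kappa\ne0$ such that $\deg(s-\kappa f)<h$. We claim that
$s(\A)=\kappa\Sb_h$.

Fix a vertex $u$ and put $\varphi(v)=s(\A)_{vu}$. By (\ref{support}), $\varphi$
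equals $0$ outside $N_h(u)$ and $\kappa$ on $\G_h(u)$. If $\partial(u,v)<h$, then
the $vu$-entry of $(\A-\delta\I)s(\A)=\A_{h+1}-c\A_h$ is zero, which says that
$\varphi(v)$ is the average of $\varphi$ over the neighbours of $v$. So, if the
maximum of $\varphi$ on $N_h(u)$ is attained at such a vertex $v$, it is attained
at all neighbours of $v$. Following a path until it first meets $\G_h(u)$, we see
that this maximum is $\kappa$. The same holds for the minimum, and therefore
$\varphi=\kappa$ on $N_h(u)$.
\end{proof}

Next, two consecutive balls give the previous one.

\begin{lema}\label{balls}
Let $1\le h<D$. If $\Sb_h\in\cA_h$ and $\Sb_{h+1}\in\cA_{h+1}$, then
$\Sb_{h-1}\in\cA_{h-1}$.
\end{lema}

\begin{proof}
Write $\Sb_h=f(\A)$ and $\Sb_{h+1}=g(\A)$, with $\deg f=h$ and $\deg g=h+1$.
Divide with remainder: $g=(ax+b)f+r$, with $\deg r<h$. Then
\[
r(\A)=\Sb_{h+1}-(a\A+b\I)\Sb_h .
\]
If $\partial(u,v)\ge h$, the $vu$-entry of this matrix is $0$ by (\ref{support}).
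If $\partial(u,v)<h$, it is $1-(a\delta+b)$, because $v$ and its $\delta$
neighbours lie in $N_h(u)$. Thus
\[
r(\A)=(1-a\delta-b)\,\Sb_{h-1}.
\]
If $a\delta+b=1$, then $r(\A)$ is zero, and (\ref{rows}) gives
$\Sb_{h+1}\jj=(a\delta+b)f(\delta)\jj=\Sb_h\jj$. This is impossible, since
$h<D$. Hence $\Sb_{h-1}$ is a multiple of $r(\A)\in\cA_{h-1}$.
\end{proof}

\begin{theo}\label{main}
Let $\G$ be a connected regular graph with diameter $D$ and $d+1$ distinct
eigenvalues.
\begin{itemize}
\item[$(a)$] For $1\le m\le D$, the graph $\G$ is $m$-partially distance-regular
if and only if it is $h$-punctually distance-regular for $h=m-1$ and $h=m$.
\item[$(b)$] For $m=D=d$, the single value $h=m$ suffices.
\end{itemize}
\end{theo}

\begin{proof}
Necessity holds by definition. For sufficiency, we first check that
$\Sb_{m-1}\in\cA_{m-1}$. In case $(a)$ this is Lemma~\ref{spheres}. In case
$(b)$, the matrix $\Sb_{d-1}=\J-\A_d$ lies in $\cA_d$ and vanishes at distance
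$d$, so it lies in $\cA_{d-1}$ by (\ref{support}).

In both cases, $\Sb_m=\Sb_{m-1}+\A_m\in\cA_m$. Applying Lemma~\ref{balls} for
$h=m-1,\dots,1$, we get $\Sb_h\in\cA_h$ for all $h\le m$. Hence
$\A_h=\Sb_h-\Sb_{h-1}\in\cA_h$ for $1\le h\le m$.
\end{proof}

The result of Dalf\'o et al.\ is a special case.

\begin{coro}[{\cite[Prop.~3.7]{almost}}]\label{old}
For $\lceil d/2\rceil\le m\le D$, the graph $\G$ is $m$-partially
distance-regular if and only if it is $h$-punctually distance-regular whenever
$2m-d\le h\le m$.
\end{coro}

\begin{proof}
If $m<d$, the given range contains $m-1$ and $m$, and Theorem~\ref{main}$(a)$
applies. If $m=d$, use Theorem~\ref{main}$(b)$.
\end{proof}

Neither condition in Theorem~\ref{main}$(a)$ can be dropped in general. Indeed,
as reported in \cite[Sect.~3.1]{almost}, the Foster graph F026A is
$h$-punctually distance-regular for $h=2,4$ but not for $h=3$; take $m=3$ and
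$m=4$.

The ingredients of the two lemmas are classical. The last step of
Lemma~\ref{spheres} is the maximum principle for harmonic functions on a graph
\cite{ds}, and the quotient $s$ is the one that appears in the
Christoffel--Darboux formula. The descent by Euclidean division is familiar from
Wendroff's theorem on orthogonal polynomials \cite{wen}. The conclusion of that
descent is essentially \cite[Prop.~2.5$(a3)$]{dual}; Lemma~\ref{balls} replaces
its proof.

\section{Spectral characterizations}\label{sec:spec}

We now derive the characterizations of \cite[Sect.~4]{almost}. They are
instances of the inequalities of Bessel and Cauchy--Schwarz, and we claim no new
idea here; compare \cite{almost}, \cite[Prop.~2.4]{dual}, and
\cite[Prop.~4.6]{adf}. We only arrange the argument so that three of the four
bounds come from one inequality.

Let $\delta=\lambda_0>\cdots>\lambda_d$ be the eigenvalues of $\A$, with
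multiplicities $m_i$ and eigenprojections $\E_i$. For symmetric matrices, put
\[
\langle\X,\Y\rangle=\frac1n\operatorname{tr}(\X\Y)=\frac1n\sum_{u,v}\X_{uv}\Y_{uv}.
\]
For $h\le D$, the mean size of the spheres $\G_h(u)$ is $\od_h=\|\A_h\|^2$. Let
$\om_{hi}$ and $\oa_h$ be the averages of $(\E_i)_{uv}$ and $(\A^h)_{uv}$,
respectively, over the pairs $u,v$ at distance $h$. Note that $\om_{h0}=1/n$ and
$\oa_h>0$.

\begin{propo}[{\cite[Prop.~4.1]{almost}}]\label{bessel}
For $h\le D$,
\[
\od_h\le\frac1n\Bigl(\sum_{i=0}^d\frac{\om_{hi}^2}{m_i}\Bigr)^{-1},
\]
and equality holds exactly when $\A_h\in\cA$. If $\A_h=q(\A)$, then every sphere
$\G_h(u)$ has $q(\delta)$ vertices, and
$\om_{hi}=\frac{q(\lambda_i)}{q(\delta)}\frac{m_i}{n}$ for all $i$.
\end{propo}

\begin{proof}
The $\E_i$ form an orthogonal basis of $\cA$, with $\|\E_i\|^2=m_i/n$ and
$\langle\A_h,\E_i\rangle=\od_h\om_{hi}$. Bessel's inequality reads
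$n\od_h^{\,2}\sum_i\om_{hi}^2/m_i\le\od_h$, with equality exactly when
$\A_h\in\cA$. The last assertion follows from (\ref{rows}) and
$\langle q(\A),\E_i\rangle=q(\lambda_i)m_i/n$.
\end{proof}

The remaining statements are phrased in terms of the \emph{predistance
polynomials} $p_0,\dots,p_d$ of \cite{fg}. These are defined by $\deg p_i=i$, the
mutual orthogonality of the matrices $p_i(\A)$, and
$\|p_i(\A)\|^2=p_i(\delta)>0$. Let $\omega_i$ be the leading coefficient of
$p_i$ (in \cite{almost}, $1/\omega_i$ is also written as
$\gamma_1\cdots\gamma_i$). By (\ref{rows}) we have
$\langle\J,p_i(\A)\rangle=p_i(\delta)=\|p_i(\A)\|^2$, and so
$\J=\sum_ip_i(\A)$.

\begin{propo}[{\cite[Props.~4.2--4.4]{almost}}]\label{cs}
Let $h\le D$.
\begin{itemize}
\item[$(a)$] We have $\od_h\le p_h(\delta)/(\omega_h\oa_h)^2$.
\item[$(b)$] If $\langle p_i(\A),\A_h\rangle=0$ for all $i>h$, then
$\od_h\le p_h(\delta)$.
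\item[$(c)$] If $\langle p_h(\A),\A_i\rangle=0$ for all $i<h$, then
$\od_h\ge p_h(\delta)$.
\end{itemize}
In each case, equality holds if and only if $\G$ is $h$-punctually
distance-regular. This is also equivalent to $\A_h=p_h(\A)$, and to the pair of
equations $\omega_h\oa_h=1$, $\od_h=p_h(\delta)$.
\end{propo}

\begin{proof}
Let $t=\langle\A_h,p_h(\A)\rangle$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{ineq}
t^2\le\od_h\,p_h(\delta).
\end{equation}
By (\ref{support}), we always have $t=\omega_h\oa_h\od_h$. Again by
(\ref{support}), $t=\langle\A_h,\J\rangle=\od_h$ in case $(b)$, and
$t=\langle\J,p_h(\A)\rangle=p_h(\delta)$ in case $(c)$. Substituting these values
in (\ref{ineq}) gives the three bounds.

Equality in (\ref{ineq}) makes $\A_h$ a multiple of $p_h(\A)$, so that
$\A_h\in\cA_h$. Conversely, let $\A_h\in\cA_h$. Since $\A_h$ is orthogonal to
$\A^i$ for $i<h$, we have $\A_h=c\,p_h(\A)$ with $c\neq0$. Row sums and norms give
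$c\,p_h(\delta)=\od_h=c^2p_h(\delta)$, so $c=1$. Then $t=\od_h=p_h(\delta)$ and
$\omega_h\oa_h=1$, and these equations give equality in (\ref{ineq}).
\end{proof}

In particular, the hypotheses of $(b)$ and $(c)$ hold together if and only if
$\A_h=p_h(\A)$, which is \cite[Cor.~4.5]{almost}. With Theorem~\ref{main}$(a)$,
we find that partial distance-regularity is decided by two of these equalities.

\begin{coro}
Let $1\le m\le D$. Then $\G$ is $m$-partially distance-regular if and only if
$\od_h(\omega_h\oa_h)^2=p_h(\delta)$ for $h=m-1$ and $h=m$.
\end{coro}

\section{Graphs with diameter $d$}\label{sec:max}

Suppose finally that $D=d$. Theorem~\ref{main}$(b)$ is then the characterization
of Fiol, Garriga, and Yebra \cite{fgy}. Its variant \cite[Cor.~3.9]{almost}
follows as well: if $\G$ is $h$-punctually distance-regular for $h=d-2,d-1$, then
it is $(d-1)$-partially distance-regular by Theorem~\ref{main}$(a)$, and
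$\A_d=\J-\Sb_{d-1}\in\cA_d$, so $\G$ is distance-regular.

We also obtain a proof of the spectral excess theorem in which orthogonal
polynomials play no part. Let $\phi_i=\prod_{j\ne i}(\lambda_i-\lambda_j)$.

\begin{coro}[Spectral excess theorem \cite{fg,vd,fgg}]
If $D=d$, then
\[
\od_d\le n\Bigl(\sum_{i=0}^d\frac{\phi_0^2}{m_i\phi_i^2}\Bigr)^{-1},
\]
with equality if and only if $\G$ is distance-regular.
\end{coro}

\begin{proof}
Let $\partial(u,v)=d$. From $\E_i=\phi_i^{-1}\prod_{j\ne i}(\A-\lambda_j\I)$ and
(\ref{support}) we get $(\E_i)_{uv}=(\A^d)_{uv}/\phi_i$. The case $i=0$ shows that
$(\A^d)_{uv}=\phi_0/n$, so $\om_{di}=\phi_0/(n\phi_i)$. Now
Proposition~\ref{bessel} gives the bound, with equality if and only if
$\A_d\in\cA=\cA_d$. By Theorem~\ref{main}$(b)$, this is equivalent to
distance-regularity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adf} A. Abiad, E.R. van Dam, and M.A. Fiol, Some spectral and
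quasi-spectral characterizations of distance-regular graphs, \emph{J. Combin.
Theory Ser. A} {\bf 143} (2016), 1--18; arXiv:1404.3973.

\bibitem{bcn} A.E. Brouwer, A.M. Cohen, and A. Neumaier, \emph{Distance-Regular
Graphs}, Springer-Verlag, Berlin, 1989.

\bibitem{dual} C. Dalf\'o, E.R. van Dam, M.A. Fiol, and E. Garriga, Dual concepts
of almost distance-regularity and the spectral excess theorem, \emph{Discrete
Math.} {\bf 312} (2012), 2730--2734; arXiv:1207.3606.

\bibitem{almost} C. Dalf\'o, E.R. van Dam, M.A. Fiol, E. Garriga, and B.L.
Gorissen, On almost distance-regular graphs, \emph{J. Combin. Theory Ser. A}
{\bf 118} (2011), 1094--1113; arXiv:1202.3265.

\bibitem{vd} E.R. van Dam, The spectral excess theorem for distance-regular
graphs: a global (over)view, \emph{Electron. J. Combin.} {\bf 15} (2008), \#R129.

\bibitem{ds} P.G. Doyle and J.L. Snell, \emph{Random Walks and Electric
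Networks}, Mathematical Association of America, Washington, DC, 1984.

\bibitem{fgg} M.A. Fiol, S. Gago, and E. Garriga, A simple proof of the spectral
excess theorem for distance-regular graphs, \emph{Linear Algebra Appl.}
{\bf 432} (2010), 2418--2422.

\bibitem{fg} M.A. Fiol and E. Garriga, From local adjacency polynomials to
locally pseudo-distance-regular graphs, \emph{J. Combin. Theory Ser. B} {\bf 71}
(1997), 162--183.

\bibitem{fgy} M.A. Fiol, E. Garriga, and J.L.A. Yebra, Locally
pseudo-distance-regular graphs, \emph{J. Combin. Theory Ser. B} {\bf 68} (1996),
179--205.

\bibitem{hof} A.J. Hoffman, On the polynomial of a graph, \emph{Amer. Math.
Monthly} {\bf 70} (1963), 30--36.

\bibitem{wen} B. Wendroff, On orthogonal polynomials, \emph{Proc. Amer. Math.
Soc.} {\bf 12} (1961), 554--555.

\end{thebibliography}
\end{document}
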